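# A short proof of the Glass–Wilson theorem on ℓ-permutation groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glass and Wilson proved, under three further hypotheses, that the first-order theory of an abundant transitive lattice-ordered permutation group determines the first-order theory of its spine, coloured by the theories of its o-primitive components. We give a short proof from the definitions, and show that none of the three hypotheses is needed.

## 1. Introduction

A transitive ℓ-permutation group $(G,\Omega)$ has an associated chain $\mathfrak K_G$, its *spine*, with an *o-primitive component* at each point. Labelling each point with the sentences true in its component gives the *coloured chain* $\mathfrak C_G$. All terms are defined in Section 2. For groups, $\equiv$ denotes elementary equivalence in the language $\{1,\cdot,{}^{-1},\vee,\wedge\}$ of ℓ-groups.

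The best previous result is the main theorem of [GW1].

**Theorem A (Glass–Wilson).** *Let $(G,\Omega)$ and $(H,\Lambda)$ be abundant transitive ℓ-permutation groups satisfying $(\dagger)$, and suppose that every o-primitive component of $(G,\Omega)$ has irreducible elements. If $G\equiv H$, then every o-primitive component of $(H,\Lambda)$ has irreducible elements, and $\mathfrak K_G\equiv\mathfrak K_H$ as chains. If in addition $(G,\Omega)$ is controlled, then $\mathfrak C_G\equiv\mathfrak C_H$ as coloured chains.*

The proof in [GW1] adapts Wilson's double-centralizer method for branch groups [W]. The sequel [GW2] uses the same method to recognize the real line in the pure language of groups, a refinement that we do not treat. I know of no other proof of Theorem A.

We prove the following stronger statement, which dispenses with $(\dagger)$, irreducible elements and control.

**Theorem B.** *To each sentence $\varphi$ about coloured chains one can effectively assign a sentence $\varphi^*$ about ℓ-groups such that*
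$$\mathfrak C_G\models\varphi\iff G\models\varphi^*$$
*for every abundant transitive ℓ-permutation group $(G,\Omega)$. In particular, for such groups, $G\equiv H$ implies $\mathfrak C_G\equiv\mathfrak C_H$.*

Theorem B applies to every transitive group $\operatorname{Aut}(\Omega,\le)$. It also applies to the groups without irreducible elements of Glass and Macpherson [GM].

Both proofs have three tasks, which they carry out as follows.

| Task | In [GW1] | Here |
|---|---|---|
| Recover a block from an element that names it | Double centralizers, McCleary's classification of o-primitive groups [Mc], commutator calculations on 6- and 8-tuples, and separate treatments of spines with and without a least element (§§3–5) | Any two points of the block are moved by one conjugate of the element (Lemmas 1 and 2) |
| Define a set of names | Irreducible elements, assumed to exist (§6) | One formula defines all names (Lemma 3) |
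| Define the kernel of the action on a component | The hypothesis of control (§7) | Immediate, as the complement of the set of names |

The proof of Theorem B uses no outside results. From [GW1] we keep the sets of names $Q_\Delta$ and the plan of relativizing sentences to rigid stabilizers. Our formula $R$ is an analogue of the sets $W_h$ of [W, GW1], with overlap of supports in place of non-commutation. The material of Section 2 and the lattice formula for overlap are standard; see [G] and [GW1].

## 2. Definitions

An *ℓ-permutation group* $(G,\Omega)$ is a group of automorphisms of a chain $\Omega$ that is closed under pointwise maximum $\vee$ and pointwise minimum $\wedge$. We always assume that it is transitive, and we ignore the trivial case $|\Omega|=1$. Groups act on the right, $h^f=f^{-1}hf$, and $\operatorname{supp}h$ is the set of points moved by $h$. Thus $\operatorname{supp}h^f=(\operatorname{supp}h)f$.

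**Blocks.** A *convex congruence* is a $G$-invariant equivalence relation on $\Omega$ with convex classes. Its classes are called *blocks*. By transitivity, a block $\Delta$ is a class of exactly one convex congruence $\kappa(\Delta)$, whose classes are the translates $\Delta g$.

Two blocks $\Delta,\Gamma$ with a common point $\alpha$ are nested. Indeed, suppose that $\alpha g\in\Delta\setminus\Gamma$. Then $\Delta g=\Delta$ and $\Gamma g\ne\Gamma$, so also $\alpha g^{-1}\in\Delta\setminus\Gamma$. These two points lie on opposite sides of $\alpha$, and convexity gives $\Gamma\subseteq\Delta$. Hence the convex congruences form a chain under inclusion.

For $\alpha\ne\beta$, let $\langle\alpha,\beta\rangle$ be the smallest block containing $\alpha$ and $\beta$. It exists because an intersection of convex congruences is a convex congruence. Let $T$ be the set of all blocks $\langle\alpha,\beta\rangle$. The *spine* is the chain
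$$\mathfrak K_G=\{\kappa(\Delta):\Delta\in T\}.$$

**Components.** Let $\Delta=\langle\alpha,\beta\rangle$. The union of the convex congruences that do not relate $\alpha$ to $\beta$ is the largest convex congruence properly contained in $\kappa(\Delta)$. Let $\pi(\Delta)$ be the chain of its classes inside $\Delta$. Then, for distinct $\gamma,\delta\in\Delta$,
$$\langle\gamma,\delta\rangle=\Delta\iff \gamma,\delta\text{ lie in different members of }\pi(\Delta).\tag{1}$$
The setwise stabilizer of $\Delta$ acts on $\pi(\Delta)$, and this action preserves $\vee$ and $\wedge$. Its image is the *o-primitive component* $G(\Delta)$. Up to isomorphism, $G(\Delta)$ depends only on $\kappa(\Delta)$.

The *coloured chain* $\mathfrak C_G$ is $\mathfrak K_G$ with a unary predicate $P_\sigma$ for each sentence $\sigma$ about ℓ-groups. The predicate $P_\sigma$ holds at $\kappa(\Delta)$ if and only if $G(\Delta)\models\sigma$.

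**Abundance and names.** If $\Delta g=\Delta$, let $\operatorname{dep}(g,\Delta)$ be the permutation that agrees with $g$ on $\Delta$ and fixes all other points. The group is *abundant* if $\operatorname{dep}(g,\Delta)\in G$ whenever $g\in G$, $\Delta\in T$ and $\Delta g=\Delta$.

Assume that $G$ is abundant. For $\Delta\in T$, put $\operatorname{rst}(\Delta)=\{g\in G:\operatorname{supp}g\subseteq\Delta\}$. The action on $\pi(\Delta)$ is then a surjective homomorphism of ℓ-groups
$$\operatorname{rst}(\Delta)\longrightarrow G(\Delta).$$
Let $N_\Delta$ be its kernel, and put
$$Q_\Delta=\operatorname{rst}(\Delta)\setminus N_\Delta.$$
We regard the elements of $Q_\Delta$ as names for $\Delta$. By (1),
$$\text{if }\alpha g\ne\alpha\text{ and }\Delta=\langle\alpha,\alpha g\rangle,\text{ then }\Delta g=\Delta\text{ and }\operatorname{dep}(g,\Delta)\in Q_\Delta.\tag{2}$$
In particular, every $Q_\Delta$ is nonempty, by transitivity.

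**The other hypotheses of Theorem A.** These are needed only for its statement.

- Condition $(\dagger)$ says that if $\Delta$ is minimal in $T$, then every bounded interval of $\Delta$ contains the support of a non-identity element.
- An element $g>1$ of an ℓ-group is *irreducible* if $g=a\vee b$ and $a\wedge b=1$ imply that $a=1$ or $b=1$.
- The group is *controlled* if, for each non-minimal $\Delta\in T$, every element of $N_\Delta$ is supported in a member of $T$ properly contained in $\Delta$.

## 3. Three lemmas

In Sections 3 and 4, $(G,\Omega)$ is abundant and transitive.

**Lemma 1.** *If $\alpha h\ne\alpha$ and $\beta\in\langle\alpha,\alpha h\rangle$, then some conjugate of $h$ moves both $\alpha$ and $\beta$.*

*Proof.* For $\xi\in\Omega$, let $U(\xi)$ be the union of the supports of those conjugates of $h$ that move $\xi$. Then $U(\xi g)=U(\xi)g$ for all $g\in G$, and $\xi\in U(\xi)$ by transitivity. Write $\xi\sim\eta$ if the function $U$ is constant on the closed interval with endpoints $\xi,\eta$. This is a convex congruence.

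Let $\gamma=\alpha g$ be any point between $\alpha$ and $\alpha h$, and put
$$c=(1\wedge g)\vee(g\wedge h)\vee(h\wedge 1).$$
For every $\xi$, the point $\xi c$ is the median of $\xi,\xi g,\xi h$. Hence $\alpha c=\gamma$ and $\operatorname{supp}c\subseteq\operatorname{supp}h\subseteq U(\alpha)$. A permutation preserves every set containing its support, so
$$U(\gamma)=U(\alpha)c=U(\alpha).$$
Thus $\alpha\sim\alpha h$. By minimality of $\langle\alpha,\alpha h\rangle$ we get $\alpha\sim\beta$, and so $\beta\in U(\beta)=U(\alpha)$. ∎

The element $x\vee x^{-1}$ moves every point of $\operatorname{supp}x$ upwards and fixes all other points. Therefore the formula
$$O(x,y):\qquad (x\vee x^{-1})\wedge(y\vee y^{-1})\ne1$$
says that the supports of $x$ and $y$ meet. Define
$$R(h,x):\qquad \exists f\,\big[\,O(h^f,h)\ \&\ O(h^f,x)\,\big].$$

**Lemma 2.** *Let $h\in Q_\Delta$. Then $R(h,x)$ holds if and only if $x$ moves a point of $\Delta$.*

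*Proof.* Suppose that $f$ witnesses $R(h,x)$. Then $\Delta f$ meets $\Delta$, so $\Delta f=\Delta$. Hence $\operatorname{supp}h^f\subseteq\Delta$, and $O(h^f,x)$ shows that $x$ moves a point of $\Delta$.

Conversely, suppose that $x$ moves $\beta\in\Delta$. By (1), there is $\alpha$ with $\langle\alpha,\alpha h\rangle=\Delta$. By Lemma 1, some $h^f$ moves both $\alpha$ and $\beta$, and this $f$ witnesses $R(h,x)$. ∎

Next we define the set of all names. Note that $hk^{-1}$ fixes exactly those points at which $h$ and $k$ agree. Put
$$\theta(h):\qquad \exists x\,\Big[\,O(x,h)\ \&\ \forall k\,\Big(\big(O(x,k)\ \&\ \neg R(k,hk^{-1})\big)\rightarrow k=h\Big)\Big].$$

**Lemma 3.** *The formula $\theta(h)$ holds if and only if $h\in Q_\Delta$ for some $\Delta\in T$.*

*Proof.* Suppose that $x$ witnesses $\theta(h)$, and choose a point $\alpha$ moved by both $x$ and $h$. Put $\Delta=\langle\alpha,\alpha h\rangle$ and $k=\operatorname{dep}(h,\Delta)$. Then $k\in Q_\Delta$ by (2), and $O(x,k)$ holds because $k$ moves $\alpha$. Since $h$ and $k$ agree on $\Delta$, Lemma 2 gives $\neg R(k,hk^{-1})$. Hence $h=k\in Q_\Delta$.

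Conversely, let $h\in Q_\Delta$, and let $S$ be the union of the members of $\pi(\Delta)$ moved by $h$. There is $x\ne1$ with $\operatorname{supp}x\subseteq S$. Indeed, if the members of $\pi(\Delta)$ are singletons, take $x=h$. Otherwise choose $\alpha\ne\beta$ in one member moved by $h$, and take $x\in Q_{\langle\alpha,\beta\rangle}$.

We show that $x$ witnesses $\theta(h)$. Certainly $O(x,h)$ holds. Suppose that $O(x,k)$ and $\neg R(k,hk^{-1})$ hold. Since $k\ne1$, taking $f=1$ in the definition of $R$ gives $\neg O(k,hk^{-1})$. That is, $k$ agrees with $h$ on $\operatorname{supp}k$. It follows that $\operatorname{supp}k\subseteq\Delta$ and, by $O(x,k)$, that $k$ agrees with $h$ at some point of $S$. So $k$ moves a member of $\pi(\Delta)$, and $k\in Q_\Delta$.

Lemma 2 now applies to $k$, and $\neg R(k,hk^{-1})$ says that $k$ agrees with $h$ on all of $\Delta$. Both are supported in $\Delta$, so $k=h$. ∎

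## 4. Proofs of the theorems

*Proof of Theorem B.* We interpret the order and the colours of $\mathfrak C_G$ on the set defined by $\theta$.

**The order.** Define
$$h\preceq k:\qquad \theta(h)\ \&\ \theta(k)\ \&\ \forall x\,\big(R(h,x)\rightarrow R(k,x)\big).$$
For $h\in Q_\Delta$ and $k\in Q_\Gamma$, we claim that
$$h\preceq k\iff\Delta\subseteq\Gamma.\tag{3}$$
If $\Delta\subseteq\Gamma$, then $h\preceq k$ by Lemmas 2 and 3. If instead $\alpha\in\Delta\setminus\Gamma$, choose a conjugate $x$ of $k$ that moves $\alpha$. Its support lies in the translate of $\Gamma$ containing $\alpha$, which is disjoint from $\Gamma$. By Lemma 2, $R(h,x)$ holds and $R(k,x)$ fails. This proves (3).

Taking $k=h$ in (3) shows that the sets $Q_\Delta$ are pairwise disjoint. Sending $h\in Q_\Delta$ to $\kappa(\Delta)$ therefore maps the set defined by $\theta$ onto $\mathfrak K_G$. Now $\kappa(\Delta)\subseteq\kappa(\Gamma)$ if and only if some translate of $\Delta$ lies in $\Gamma$. Since $h^f\in Q_{\Delta f}$, we obtain
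$$\kappa(\Delta)\subseteq\kappa(\Gamma)\iff\exists f\,(h^f\preceq k).\tag{4}$$

**The colours.** Write $x\approx h$ for $x\preceq h\ \&\ h\preceq x$, and let $h\in Q_\Delta$. By Lemma 3 and (3), the formula $x\approx h$ defines $Q_\Delta$. Since $N_\Delta$ is a subgroup of $\operatorname{rst}(\Delta)$ not containing $h$, it cannot contain both $x$ and $xh$. Therefore
$$x\in\operatorname{rst}(\Delta)\iff x\approx h\ \text{ or }\ xh\approx h.\tag{5}$$
Moreover, $x,y\in\operatorname{rst}(\Delta)$ have the same image in $G(\Delta)$ if and only if $\neg(xy^{-1}\approx h)$.

Given a sentence $\sigma$ about ℓ-groups, form $\sigma'(h)$ by replacing each equation $s=t$ with $\neg(st^{-1}\approx h)$ and restricting each quantifier of $\sigma$ to the set defined in (5). The map $\operatorname{rst}(\Delta)\to G(\Delta)$ is a surjective homomorphism, so induction on formulas gives
$$G(\Delta)\models\sigma\iff G\models\sigma'(h).\tag{6}$$

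**The translation.** Given a sentence $\varphi$ about coloured chains, first write each equality as two inequalities. Then replace $h\le k$ with $\exists f\,(h^f\preceq k)$, replace $P_\sigma(h)$ with $\sigma'(h)$, and restrict each quantifier of $\varphi$ to $\theta$. The resulting sentence $\varphi^*$ does not depend on $G$. By (4), (6) and induction on formulas, $\mathfrak C_G\models\varphi$ if and only if $G\models\varphi^*$. ∎

*Proof of Theorem A.* Theorem B gives $\mathfrak C_G\equiv\mathfrak C_H$. Forgetting the colours gives $\mathfrak K_G\equiv\mathfrak K_H$. Let $\iota$ be the first-order sentence "there is an irreducible element". Then $\forall K\,P_\iota(K)$ holds in $\mathfrak C_G$, and hence in $\mathfrak C_H$. This says that every o-primitive component of $(H,\Lambda)$ has irreducible elements. ∎

**Remark.** Abundance cannot be omitted from Theorem B. Let $\mathbb Q$ and the lexicographically ordered group $\mathbb Q\times\mathbb Q$ act on themselves by translation. They are elementarily equivalent, as are all nontrivial divisible ordered abelian groups [R]. Their spines have one and two elements respectively.

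## 5. Application: the real line

For completeness we derive the principal application in [GW1], again without the classification of o-primitive groups. As in [GW1], the starting point is the following theorem of Gurevich and Holland [GH].

> Suppose that $\operatorname{Aut}(\Omega,\le)$ is transitive on pairs $\alpha<\beta$. If $\operatorname{Aut}(\Omega,\le)\equiv\operatorname{Aut}(\mathbb R,\le)$, then $\Omega\cong\mathbb R$. If $\operatorname{Aut}(\Omega,\le)\equiv\operatorname{Aut}(\mathbb Q,\le)$, then $\Omega\cong\mathbb Q$ or $\Omega\cong\mathbb R\setminus\mathbb Q$.

**Corollary (Glass–Wilson).** *The same conclusions hold if $\operatorname{Aut}(\Omega,\le)$ is only assumed to be transitive on $\Omega$.*

*Proof.* Suppose that $G=\operatorname{Aut}(\Omega,\le)$ is elementarily equivalent to $\operatorname{Aut}(\mathbb R,\le)$ or $\operatorname{Aut}(\mathbb Q,\le)$. All three groups are abundant, and the last two have one-point spines. By Theorem B, so does $G$. Hence $\langle\alpha,\beta\rangle=\Omega$ whenever $\alpha\neq\beta$.

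By elementary equivalence, $G$ has two non-identity elements with disjoint supports. For each, take the convex hull of one nontrivial orbit, and let $I$ be the higher of these two disjoint intervals. Restricting the corresponding element, or its inverse, to $I$ gives $h\in G$ with support $I$ such that every forward orbit of $h$ in $I$ is cofinal in $I$. The set $L$ of points below all of $I$ is a nonempty proper initial segment of $\Omega$.

Let $\alpha<\beta<\gamma$. Belonging to the same translates of $L$ is a convex congruence with more than one class, so it is equality. Hence there is $g$ with $\alpha\in Lg$ and $\beta\notin Lg$. By Lemma 1, applied to a conjugate of $h$ that moves $\beta$, there is $f$ with $\beta,\gamma\in If$. Put $u=f\vee g$, so that $u^{-1}=f^{-1}\wedge g^{-1}$. Then
$$\alpha u^{-1}\in L,\qquad \beta u^{-1}\notin L,\qquad \beta u^{-1}<\gamma u^{-1}\le\gamma f^{-1}\in I.$$
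Thus $\alpha\notin Iu$ and $\beta,\gamma\in Iu$. Some power $k$ of $h^u$ therefore fixes $\alpha$ and satisfies $\beta k\ge\gamma$. Choose $v\in G$ with $\beta v=\gamma$. Then $k\wedge(v\vee1)$ fixes $\alpha$ and sends $\beta$ to $\gamma$.

So the stabilizer of each point is transitive on the points above it. Hence $G$ is transitive on increasing pairs, and the Gurevich–Holland theorem applies. ∎
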